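\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}

\title{From the geodesic diameter to the geodesic center of a simple polygon in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}[2]{\ensuremath{\pi(#1,#2)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\maketitle

\begin{abstract}
The geodesic center of a simple polygon is the point whose largest shortest-path distance to a point of the polygon is as small as possible. Ahn, Barba, Bose, De Carufel, Korman and Oh gave a linear-time algorithm to compute it, which Lubiw and Naredla later repaired and partly simplified. Both algorithms encode the farthest distances throughout the polygon and then search recursively in smaller and smaller subpolygons. We give a short proof of the same deterministic bound that needs neither step. We show that a geodesic diameter, together with one minimization along a chord, yields a constant number of rectangles inside the polygon, one of which contains the center. On a rectangle, the problem is a convex program in three variables. No general position assumption is needed.
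\end{abstract}

\section{Introduction}
Consider a simple polygon $P$ with $n$ vertices, regarded as a closed region with boundary $\partial P$. For $x,y\in P$, we write $\p{x}{y}$ for the shortest path from $x$ to $y$ within $P$, called their \emph{geodesic path}, and $d(x,y)$ for its length. The Euclidean distance is written $|xy|$. The word \emph{vertex} always refers to a vertex of $P$.

Let $F(x)=\max_{y\in P}d(x,y)$. The \emph{geodesic center} is the unique point $c\in P$ at which $F$ is smallest~\cite{at,psr}, and $r=F(c)$ is the \emph{geodesic radius}. The largest value $D$ of $F$ is the \emph{geodesic diameter}, and two points at geodesic distance $D$ form a \emph{diametral pair}. By the triangle inequality, the number
$$\delta=r-D/2$$
is nonnegative.

This paper gives a new proof that $c$ can be found deterministically in $O(n)$ time. The proof rests on two properties of $\delta$: the center is at distance \emph{at least} $\delta$ from $\partial P$, and at distance \emph{at most} $\delta$ from a chord that is easy to obtain from a diametral pair.

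\subsection{Previous Work}
Asano and Toussaint~\cite{at} computed the geodesic center in $O(n^4\log n)$ time. Pollack, Sharir and Rote~\cite{psr} lowered the bound to $O(n\log n)$ by means of a linear-time \emph{chord oracle}, which tells on which side of a chord the center lies. For the diameter, Hershberger and Suri~\cite{hs} obtained a linear-time algorithm in 1993. The corresponding question for the center stayed open for two more decades, until Ahn et al.~\cite{ahn} answered it.

The algorithm of Ahn et al.\ has three stages. The first computes a farthest neighbor of every vertex, builds hourglasses and funnels of linear total size, and cuts them into $O(n)$ overlapping triangles that describe $F$ on all of $P$. The second uses $\varepsilon$-nets of chords and the chord oracle to shrink a subpolygon containing $c$ down to a triangle. The third minimizes $F$ on that triangle with cuttings in $\mathbb R^3$. Lubiw and Naredla~\cite{ln} extended this scheme to the center of the edges of $P$. They simplified the cover by deriving it from the farthest Voronoi diagram on $\partial P$. They also identified gaps in the $\varepsilon$-net argument, which they closed with a new range space and a subspace oracle for it. The center can also be read off the full farthest-point Voronoi diagram of the vertices, a harder problem for which Barba~\cite{barba} gave a randomized and Wang~\cite{wang} a deterministic linear-time algorithm.

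Passing from the diameter to the center is a known strategy for metrics in which $\delta$ is always zero. In a tree, the center is the midpoint of a longest path~\cite{handler}. For the $L_1$ geodesic distance in a simple polygon, Bae et al.~\cite{bkow} use a diametral pair to confine the centers to a segment. For the Euclidean geodesic distance, $\delta$ is positive already in an acute triangle, and our main task is to handle this case.

\subsection{Outline}
Section~\ref{sec:tools} collects standard facts about geodesic paths. We use two polygon algorithms as black boxes, one for shortest-path trees and one for a diametral pair. Both are also subroutines of~\cite{ahn}. No result of~\cite{ahn} or~\cite{ln} is used.

The new part of the argument is in Sections~\ref{sec:clearance} and~\ref{sec:rectangles}. We first show that the open disk of radius $\delta$ around $c$ avoids $\partial P$. We then take the chord $K$ that crosses a diametral path at its midpoint. The center lies within distance $\delta$ of $K$, and the minimum of $F$ on $K$ reveals $\delta$ up to a factor of two. Moreover, between the midpoint and the center, a strip of width $\Theta(\delta)$ around $K$ avoids $\partial P$ except within distance $O(\delta)$ of its two ends. We cover the middle of this strip with one rectangle and its ends with $O(1)$ small squares. The piece that contains $c$ then lies inside $P$. This replaces the hourglasses, the cover of $P$, the chord oracle and the recursion on subpolygons.

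It remains to minimize $F$ on a chord or a rectangle. In Section~\ref{sec:apex} we adapt a construction of Pollack et al.\ to write $F$ on such a set as the maximum of $O(n)$ simple functions, each convex on the whole plane. A standard method for low-dimensional linear programming then applies, and we include its proof in Section~\ref{sec:solve}. We make no attempt to optimize constants.

\section{Paths and Funnels}\label{sec:tools}
We work in the real RAM with square roots. A \emph{direction} is a unit vector. A \emph{chord} is a segment that has its endpoints on $\partial P$ and otherwise lies in the interior of $P$. A point $x$ \emph{sees} a point $y$ if $xy\subseteq P$.

\subsection{Geodesic paths}
We rely on the following known results.
\begin{description}
\item[(F1)] Geodesic paths are unique and polygonal, and turn only at vertices. A polygonal path in $P$ is geodesic if and only if it is \emph{locally shortest}: it goes straight at interior points of $P$, and wherever it passes through a point of $\partial P$, its angle there, measured inside $P$, is at least $180^\circ$ (see~\cite{lp,ghlst}).
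\item[(F2)] For each $s\in P$, the function $d(s,\cdot)$ is convex on every segment contained in $P$~\cite{psr}.
\item[(F3)] For any $p\in P$, the \emph{shortest-path tree} $T_p$, formed by the geodesic paths from $p$ to all vertices, can be computed in $O(n)$ time~\cite{ghlst}. This includes the time to triangulate $P$~\cite{chazelle} (see also~\cite{di}).
\item[(F4)] A diametral pair of vertices can be computed in $O(n)$ time~\cite{hs}.
\end{description}
We root $T_p$ at $p$ and resolve collinear ties in favor of the nearer parent. Thus a vertex $s$ is in the subtree of a vertex $v$ exactly when $v$ lies on $\p{s}{p}$, whether or not the path turns at $v$.

By (F1), a geodesic path that contains two points of a segment in $P$ contains the part of the segment between them. In particular, each of the two polygons into which a chord splits $P$ contains the geodesic path between any two of its points. By (F2), the maximum defining $F(x)$ is attained at a vertex. The triangle inequality gives $|F(x)-F(y)|\le d(x,y)$.

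The next lemma is the usual tangent inequality for a convex function.

\begin{lemma}\label{lem:tangent}
If $\p{s}{z}$ arrives at $z\ne s$ in direction $u$, and $z$ sees $x$, then
$$d(s,x)\ge d(s,z)+\ip{u}{x-z}.$$
\end{lemma}
\begin{proof}
Let $v$ be the last point at which $\p{s}{z}$ turns, or let $v=s$ if it does not turn. For $y\in zx$ close to $z$, the path $\p{v}{y}$ starts in a direction close to $u$. The angle at a turn exceeds $180^\circ$, so appending $\p{v}{y}$ to $\p{s}{v}$ gives a locally shortest path. Hence
$$d(s,y)=d(s,v)+d(v,y)\ge d(s,v)+\ip{u}{y-v}=d(s,z)+\ip{u}{y-z}.$$
By (F2), the difference between the two ends of this chain is a convex function of $y\in zx$. It vanishes at $z$ and is nonnegative near $z$, so it is nonnegative at $x$.
\end{proof}

\subsection{Funnels}
Let $pq$ be a segment whose relative interior lies in the interior of $P$, and let $s$ be a vertex. The paths from $s$ to $pq$ have a well-known structure~\cite{lp,ghlst}.
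\begin{description}
\item[(F5)] Unless one of $\p{s}{p}$ and $\p{s}{q}$ is the other followed by the segment $pq$, the two paths run together up to a vertex (possibly $s$), called the \emph{cusp}, and from there bound with $pq$ a simple polygon in $P$, called the \emph{funnel}. The only convex corners of the funnel are $p$, $q$ and the cusp. For $z\in pq$, the path $\p{s}{z}$ goes to the cusp and then stays in the funnel. The cusp sees $pq$ in exactly the directions of its angle in the funnel.
\end{description}

We define the \emph{window} $W(v)$ of a vertex $v$, with respect to $pq$, as follows. If $v\in\{p,q\}$, it consists of the direction from $v$ to the other endpoint. If $v\notin\{p,q\}$ and the paths $\p{v}{p}$ and $\p{v}{q}$ start in different directions, then $v$ is the cusp of its own funnel, and $W(v)$ is the shorter closed arc between these two directions. Otherwise $W(v)$ is empty. In each direction of $W(v)$, the vertex $v$ sees a point of $pq$ other than itself. All windows can be read off $T_p$ and $T_q$ in $O(n)$ time.

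\begin{lemma}\label{lem:window}
Let $z\in pq$ be an interior point of $P$, let $s$ be a vertex, and let $v$ be the last vertex on $\p{s}{z}$. Then $v$ lies on $\p{s}{p}$ or on $\p{s}{q}$. Moreover, if $v\in\{p,q\}$ or $v$ is not on the line through $p$ and $q$, then the direction from $v$ to $z$ belongs to $W(v)$.
\end{lemma}
\begin{proof}
By (F5), a point of $\p{s}{z}$ that is on neither of the two paths lies in the interior of the funnel or in the relative interior of $pq$. Such a point is not a vertex, which proves the first claim.

The second claim is clear if $v\in\{p,q\}$. Otherwise, note that the segment $vz$ meets $\partial P$ only at $v$, so $v$ sees every point close enough to $z$. Since $v$ is not on the line through $p$ and $q$, it sees $pq$ in more than one direction. By (F5), it is then the cusp of its own funnel, and all these directions belong to $W(v)$.
\end{proof}

\section{Keeping the center away from the boundary}\label{sec:clearance}
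In this section we show that a boundary point close to $c$ would force the path between two farthest vertices of $c$ to pass close to $c$. That path would be longer than the diameter.

\begin{lemma}\label{lem:clearance}
Every point of $\partial P$ is at Euclidean distance at least $\delta$ from $c$.
\end{lemma}
\begin{proof}
Suppose not. We choose a point $h\in\partial P$ with $ch\subseteq P$ and $|ch|<\delta$, and a way to measure angles at $c$.
\begin{itemize}
\item If $c\in\partial P$, let $h=c$. Measure angles from one side of the interior angle of $P$ at $c$, across that angle.
\item If $c\notin\partial P$, the open disk of radius $\delta$ around $c$ contains an open set of points outside $P$. Hence some ray from $c$ contains no vertex and first meets $\partial P$ at a point $h$ with $|ch|<\delta$. Measure angles counterclockwise from this ray. No geodesic path from $c$ to a vertex starts along the ray, so these paths meet $ch$ only at $c$.
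\end{itemize}
Among the vertices at geodesic distance $r$ from $c$, let $s$ and $s'$ be ones whose paths leave $c$ at the smallest and at the largest angle.

These two angles differ by at least $180^\circ$. Otherwise, a small circular sector at $c$ between them is convex and lies in $P$, and its bisector makes an acute angle with the path to every vertex at distance $r$. A short step along the bisector would then shorten all these paths, while the distances to the other vertices would stay below $r$. This contradicts the minimality of $F(c)$.

Let $\gamma$ be $\p{s}{c}$ followed by $\p{c}{s'}$. We claim that $\p{s}{s'}$ meets $ch$. If $c\in\partial P$, then $\gamma$ is locally shortest, so $\p{s}{s'}=\gamma$ contains $c$. Now let $c\notin\partial P$, and suppose that $\p{s}{s'}$ misses $ch$. Cut from $P$ a triangular notch with tip $c$, whose base is a short piece of $\partial P$ around $h$. If the notch is thin enough, what remains is a simple polygon $P'$ that contains both $\gamma$ and $\p{s}{s'}$. The angle of $\gamma$ at $c$, measured inside $P'$, is at least $180^\circ$. Thus both paths are locally shortest in $P'$, and they coincide by (F1). This is impossible, because only $\gamma$ contains $c$.

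So $\p{s}{s'}$ contains a point $z\in ch$, and
$$D\ge d(s,z)+d(z,s')\ge 2(r-|cz|)>2(r-\delta)=D,$$
a contradiction.
\end{proof}

\section{Covering the center with rectangles}\label{sec:rectangles}
Fix a diametral pair of vertices $a,b$, and let $m$ be the midpoint of $\p{a}{b}$.

\subsection{Near the middle chord}
We define the \emph{middle chord} $K$ as follows. If $m$ is an interior point of $P$, then $K$ is the chord through $m$ perpendicular to $\p{a}{b}$. If $m\in\partial P$, then $K$ is the chord that starts at $m$ and bisects the angle of $\p{a}{b}$ at $m$, measured inside $P$.

In both cases, $\p{m}{a}$ and $\p{m}{b}$ leave $m$ on opposite sides of $K$, and each makes an angle of at least $90^\circ$ with every segment $mz\subseteq K$. By (F1) they do not meet $K$ again, so $K$ splits $P$ into a polygon $P_a$ containing $a$ and a polygon $P_b$ containing $b$. Lemma~\ref{lem:tangent}, applied at $m$, gives
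\begin{equation}\label{eq:far}
d(a,z)\ge D/2\quad\text{and}\quad d(b,z)\ge D/2\qquad\text{for all }z\in K.
\end{equation}

The algorithm does not know $\delta$. It uses instead the estimate
$$\eta=\min_{z\in K}F(z)-D/2.$$

\begin{lemma}\label{lem:chord}
There is a point $w\in K$ with $|wc|\le\delta$ and $F(w)\le D/2+2\delta$. Consequently, $\delta\le\eta\le2\delta$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $c\in P_b$. Then $\p{a}{c}$ contains a point $w\in K$, and~\eqref{eq:far} gives
$$|wc|\le d(w,c)=d(a,c)-d(a,w)\le r-D/2=\delta.$$
Therefore $D/2+\delta=r\le\min_{z\in K}F(z)\le F(w)\le r+\delta=D/2+2\delta$.
\end{proof}

If $\eta=0$, then $c=w$ lies on $K$. Assume for the rest of this section that $\eta>0$. Choose Cartesian coordinates in which $m$ is the origin, $K$ is horizontal, and $w=(w_1,0)$ with $w_1\ge0$; see Figure~\ref{fig:cover}.

\begin{lemma}\label{lem:strip}
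No point $(x_1,x_2)$ of $\partial P$ satisfies $\eta<x_1<w_1-3\eta$ and $|x_2|\le\eta$.
\end{lemma}
\begin{proof}
Suppose that there is such a point. Then $z=(x_1,0)$ lies on $K$ strictly between $m$ and $w$, so it is an interior point of $P$. Move vertically from $z$ towards $(x_1,x_2)$, and let $h$ be the first point of $\partial P$ that is reached. The segment $zh$ has length at most $\eta$ and is a chord of $P_a$ or of $P_b$, say of $P_b$. It separates $m$ from $w$ in $P_b$.

The union of $\p{b}{m}$ and $\p{b}{w}$ connects $m$ to $w$ within $P_b$, so it contains a point $y\in zh$. By~\eqref{eq:far}, we have $d(b,y)\ge d(b,z)-|zy|\ge D/2-\eta$. There are two possibilities.

\textbf{Case 1.} If $y\in\p{b}{m}$, then $d(b,m)\ge D/2-\eta+x_1>D/2$. This contradicts the definition of $m$.

\textbf{Case 2.} If $y\in\p{b}{w}$, then $d(b,w)\ge D/2-\eta+(w_1-x_1)>D/2+2\eta$. This contradicts Lemma~\ref{lem:chord}, by which $F(w)\le D/2+2\delta\le D/2+2\eta$.
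\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.2,font=\small]
\draw[gray!45,step=1] (-3,-3) grid (6,3);
\draw[gray!45,step=1] (27,-3) grid (42,3);
\filldraw[fill=gray!15,draw=gray] (6,-3) rectangle (27,3);
\draw[thick] (-6,0) -- (45,0) node[right] {$K$};
\draw[dashed,<->] (0,-6) node[below] {to $a$} -- (0,6) node[above] {to $b$};
\fill[gray!70] (32,7) -- (30,2) -- (35,7) -- cycle;
\draw[thick] (32,7) -- (30,2) -- (35,7) node[right] {$\partial P$};
\draw[dotted,thick] (30,2) -- (30,-5) node[below] {$\xi$};
\draw[dotted,thick] (6,-3) -- (6,-5) node[below] {$2\eta$};
\draw[dotted,thick] (42,-3) -- (42,-5) node[below] {$\xi+4\eta$};
\draw[<->] (16,0) -- (16,3) node[midway,right] {$\eta$};
\draw (33.5,1.5) circle (2);
\fill (33.5,1.5) circle (0.3) node[right=-1pt] {$c$};
\fill (33.5,0) circle (0.3) node[below=2pt] {$w$};
\fill (0,0) circle (0.3) node[below left] {$m$};
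\end{tikzpicture}
\caption{\small A schematic view of the cover in Lemma~\ref{lem:rectangles}. The long rectangle avoids $\partial P$ by construction. A square that contains $c$ lies in the open disk of radius $\delta$ around $c$, and so avoids $\partial P$ too.}
\label{fig:cover}
\end{figure}

\subsection{Building the rectangles}
The point $w$ is also unknown. However, by Lemma~\ref{lem:strip} it cannot lie far beyond the first obstacle along $K$, and that obstacle is easy to find.

\begin{lemma}\label{lem:rectangles}
Given $m$, $K$ and $\eta>0$, we can compute in $O(n)$ time a set of $O(1)$ closed rectangles that lie in the interior of $P$, one of which contains $c$.
\end{lemma}
\begin{proof}
We carry out the following construction for both orientations of the horizontal axis, and analyze one for which $w_1\ge0$.

Let $\xi$ be the smallest first coordinate of a point of $\partial P$ in the half-strip $[2\eta,\infty)\times[-\eta,\eta]$, or let $\xi=2\eta$ if there is no such point. It is found in $O(n)$ time by clipping each edge to the half-strip. We have $w_1\le\xi+3\eta$. In the first case this follows from Lemma~\ref{lem:strip}, and in the second case $K$ ends before it reaches the half-strip. Since $|wc|\le\eta$, the center lies in
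$$[-\eta,\ \xi+4\eta]\times[-\eta,\eta].$$

We cover this box as follows. Tile its two ends, $[-\eta,2\eta]\times[-\eta,\eta]$ and $[\xi-\eta,\xi+4\eta]\times[-\eta,\eta]$, with $54+90$ squares of side $\eta/3$. If $\xi>3\eta$, add the long rectangle $[2\eta,\xi-\eta]\times[-\eta,\eta]$ between them. The long rectangle avoids $\partial P$ by the choice of $\xi$. Each square has diameter $\sqrt2\,\eta/3<\eta/2\le\delta$, so a square containing $c$ avoids $\partial P$ by Lemma~\ref{lem:clearance}. Hence any piece that contains $c$ lies in the interior of $P$.

Finally, we discard the pieces that do not lie in the interior of $P$. Testing a piece takes $O(n)$ time: we check that it meets no edge and that one of its corners is in $P$.
\end{proof}

\section{Building apex functions}\label{sec:apex}
From now on, $Q$ is either a chord or a closed rectangle in the interior of $P$. A chord is regarded as having a single side, namely itself.

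An \emph{apex function} is given by a point $v$ (its apex), a number $\kappa$ (its weight), and a nonempty closed arc $A$ of directions that spans less than $180^\circ$. It is defined on the whole plane by
$$g(x)=\kappa+\max_{u\in A}\ip{u}{x-v}.$$
As a maximum of affine functions, $g$ is convex. In the wedge spanned by $A$ at $v$ it equals $\kappa+|vx|$, and elsewhere the maximum is attained at an endpoint of $A$.

We borrow the name from Ahn et al.~\cite{ahn}, whose functions equal $-\infty$ outside a triangle. Continuing the cone by its tangent planes instead is what lets us ignore the domains during the optimization. The use of two shortest-path trees below follows Pollack et al.~\cite[Section~3]{psr}.

\begin{lemma}\label{lem:apex}
We can compute in $O(n)$ time a set of $O(n)$ apex functions whose maximum equals $F$ at every point of $Q$.
\end{lemma}
\begin{proof}
For each side $pq$ of $Q$, compute $T_p$, $T_q$ and the windows with respect to $pq$. For each vertex $v$, create the following functions with apex $v$, omitting those whose arc is empty.
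\begin{enumerate}
\item One function with weight $0$ and arc $W(v)$.
\item One function for each of the two trees and each child $v'$ of $v$ in that tree. Its weight is the largest value of $d(s,v)$ over the vertices $s$ in the subtree rooted at $v'$. Its arc consists of the directions $u\in W(v)$ such that the segment $v'v$, continued from $v$ in direction $u$, is locally shortest at $v$.
\end{enumerate}
The directions in item~2 form a single closed arc. Indeed, the interior angle at $v$ is less than $360^\circ$, so an angle of at least $180^\circ$ fits on at most one side of $vv'$. Each arc is found in constant time, and the weights are found by one bottom-up pass over each tree. This gives the bounds on size and time.

\emph{No function exceeds $F$ on $Q$.} Consider a function with apex $v$, weight $\kappa$ and arc $A$. Let $s$ be the vertex that attains the weight, with $s=v$ in item~1. In any direction $u\in A$, the vertex $v$ sees a point $z\ne v$ of $Q$. The path $\p{s}{v}$ followed by $vz$ is locally shortest, so it equals $\p{s}{z}$. Since $z$ sees every $x\in Q$, Lemma~\ref{lem:tangent} yields
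$$F(x)\ge d(s,x)\ge\kappa+|vz|+\ip{u}{x-z}=\kappa+\ip{u}{x-v}.$$

\emph{Some function attains $F$ at each $x\in Q$.} By continuity, we may assume that $x$ is in the relative interior of $Q$. Let $s$ be a vertex farthest from $x$, let $v$ be the last vertex on $\p{s}{x}$, and let $u$ be the direction from $v$ to $x$. The segment $vx$ meets $\partial P$ only at $v$. If $Q$ is a chord $pq$, put $z=x$; then $v$ is either an endpoint of $pq$ or off its line. If $Q$ is a rectangle, let $z$ be the point where $vx$ enters $Q$, and let $pq$ be a side containing $z$; then $v$ is off the line of $pq$, because $x$ is.

In both cases Lemma~\ref{lem:window} shows that $u\in W(v)$, and that $s$ is in the subtree of $v$ in $T_p$ or in $T_q$. If $s=v$, take the function of item~1. Otherwise, take the function of item~2 for that tree and for the child $v'$ whose subtree contains $s$. Its arc contains $u$, because $v'v$ and $vx$ are consecutive on $\p{s}{x}$. Either way, the weight is at least $d(s,v)$, so the value at $x$ is at least $d(s,v)+|vx|=F(x)$.
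\end{proof}

\section{Solving the problem on a chord or a rectangle}\label{sec:solve}
For a nonempty finite set $H$ of apex functions, let $\opt(H)$ be the lexicographically smallest point $(t,x)\in\mathbb R\times Q$ with $t\ge g(x)$ for all $g\in H$. It gives the minimum over $Q$ of the maximum of the functions, together with a point that attains it. We say that a point $(t,x)\in\mathbb R^3$ \emph{violates} $g$ if $t<g(x)$.

Two operations on sets of constant size are needed. First, $\opt(H)$ can be found by exhaustive search in constant time when $|H|=O(1)$. Only linear and quadratic equations arise, because the graphs are made of planes and of translates of one cone, and two distinct translates intersect within a plane. Second, whether a point violates $g$ is determined by the signs of $O(1)$ polynomials of degree at most two. A family of $O(k)$ such polynomials in three variables has $O(k^3)$ sign patterns, which can be listed with $k^{O(1)}$ arithmetic operations~\cite{bpr}. Thus, among $k$ apex functions, the set of those violated by a point takes $O(k^3)$ values, and for constant $k$ these \emph{violator sets} can be listed in constant time.

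The next proof is Clarkson's algorithm~\cite{clarkson}, which was derandomized by Chazelle and Matou\v sek~\cite{cm}. We follow the elementary version of Chan~\cite{chan}.

\begin{lemma}\label{lem:lp}
For a set $H$ of $N$ apex functions, $\opt(H)$ can be computed deterministically in $O(N)$ time.
\end{lemma}
\begin{proof}
The sets $\{(t,x)\in\mathbb R\times Q:t\ge g(x)\}$, for $g\in H$, are convex and have a common point. The points that lexicographically precede $\opt(H)$ form one more convex set, and adding it makes the intersection empty. By Helly's theorem in $\mathbb R^3$, there is a set $B\subseteq H$ of at most three functions such that every point of $\mathbb R\times Q$ preceding $\opt(H)$ violates a member of $B$.

Let $k$ be a large constant. If $N<100k$, solve the problem directly. Otherwise, split $H$ into groups of $k$ functions, with fewer than $k$ left over. In each group, list the violator sets with more than $k/20$ members, and greedily pick functions until each of these sets contains a picked one. By averaging, each pick can hit at least a $1/20$ fraction of the sets not yet hit. Hence $O(\log k)$ picks suffice, and we fix $k$ so that this is at most $k/20$. Let $R$ consist of all picked and all leftover functions. This set is computed in $O(N)$ time and has at most $N/20+k$ members. A point that violates no member of $R$ violates at most $k/20$ functions in each group, and so at most $N/20$ in total.

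Now set $G=R$ and repeat the following round. Compute $\opt(G)$ recursively and find the members of $H$ that it violates. If there are none, then $\opt(G)=\opt(H)$ and we stop. Otherwise, add them to $G$. Since $R\subseteq G$, a round adds at most $N/20$ functions.

In a round that does not stop, $\opt(G)$ strictly precedes $\opt(H)$, so a new member of $B$ enters $G$. There are therefore at most four rounds, and in each of them $|G|\le 4N/20+k\le0.21N$. The running time satisfies $T(N)\le4\,T(0.21N)+O(N)$, which gives $T(N)=O(N)$.
\end{proof}

Combining Lemmas~\ref{lem:apex} and~\ref{lem:lp} gives the only optimization routine that we need.

\begin{corollary}\label{cor:restricted}
If $Q$ is a chord or a closed rectangle in the interior of $P$, then the minimum of $F$ on $Q$, and a point attaining it, can be computed in $O(n)$ time.
\end{corollary}

We can now assemble the algorithm.

\begin{theorem}
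There is a deterministic algorithm that, given any simple polygon with $n$ vertices, finds its geodesic center in $O(n)$ time.
\end{theorem}
\begin{proof}
The algorithm has four steps.
\begin{enumerate}
\item Compute a diametral pair $a,b$ by (F4), and the path $\p{a}{b}$ and its midpoint $m$ by (F3). Find the middle chord $K$ by scanning the edges of $P$.
\item Minimize $F$ on $K$ by Corollary~\ref{cor:restricted}, which gives $\eta$. If $\eta=0$, return the minimizer.
\item Compute the $O(1)$ rectangles of Lemma~\ref{lem:rectangles}.
\item Minimize $F$ on each rectangle by Corollary~\ref{cor:restricted}, and return a minimizer with the smallest value.
\end{enumerate}
Each step takes $O(n)$ time. If $\eta=0$, then $c\in K$ by Lemma~\ref{lem:chord}. Otherwise, all the rectangles lie in $P$ and one of them contains $c$. In both cases the point returned minimizes $F$ over $P$, so it is the geodesic center.
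\end{proof}

\end{document}
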